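\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bw}{bw}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\backslash}

\begin{document}

\title{A Separator Theorem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1990, Alon, Seymour, and Thomas showed that an $n$-vertex graph with no $K_t$-minor has tree-width $O(\sqrt n)$. We extend their theorem to all matroids by proving that a rank-$r$ matroid with none of $U_{t,2t}$, $M(K_t)$, $M^*(K_t)$, $B(K_t)$, and $B^*(K_t)$ as a minor has branch-width $O(\sqrt r)$. No representability is assumed, the order of the bound is best possible, and all five exclusions are needed. Thus, in every minor-closed class of matroids, either branch-width is at most a constant times the square root of the rank, or arbitrarily large members have branch-width linear in their size.
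\end{abstract}

\maketitle

\section{Introduction}

This paper extends to matroids the following theorem of Alon, Seymour, and Thomas \cite{AST}, which generalizes the planar separator theorem of Lipton and Tarjan \cite{LT}.

\begin{theorem}\label{graphs}
An $n$-vertex graph with no $K_t$-minor has tree-width at most $t^{3/2}\sqrt n$.
\end{theorem}

Mizell and Oxley \cite{MO} determined the minors that are forced in a simple matroid with no cocircuit of size less than four. A small cocircuit is one kind of low-order separation, and the general problem is to decide which minors are forced when a matroid is hard to separate. For graphs, Theorem~\ref{graphs} says that any graph that is much harder to separate than a grid of the same size has a large complete minor.

For matroids, this difficulty is measured by the branch-width $\bw(M)$, whose definition we recall in Section~\ref{prelim}. We write $B(G)$ for the bicircular matroid of a graph $G$. Its independent sets are the edge sets in which each component has at most one cycle, and its dual is $B^*(G)$. Our main result is the following.

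\begin{theorem}\label{main}
For each integer $t\ge4$, there is a constant $c$ such that every matroid $M$ with $\bw(M)>c\sqrt{r(M)}$ has $U_{t,2t}$, $M(K_t)$, $M^*(K_t)$, $B(K_t)$, or $B^*(K_t)$ as a minor.
\end{theorem}

In particular, if $M$ has none of these minors and $Z$ is a set of at least two elements, then some partition $(X,Y)$ of $E(M)$ with $\lambda(X)\le c\sqrt{r(M)}$ has at least a third of $Z$ on each side. The cycle matroids of square grids show that the square root cannot be improved when $t\ge5$.

When $t$ is large, both $U_{t,2t}$ and $B(K_t)$ have a long line as a minor, so the next result is immediate.

\begin{corollary}\label{field}
For each finite field $\mathbb F$ and each $t\ge4$, there is a constant $c$ such that every $\mathbb F$-representable matroid $M$ with no $M(K_t)$- or $M^*(K_t)$-minor has $\bw(M)\le c\sqrt{r(M)}$.
\end{corollary}

Each of the five families in Theorem~\ref{main} has minors of linear branch-width. This gives a gap that holds for every minor-closed class.

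\begin{corollary}\label{gap}
For each minor-closed class $\mathcal N$ of matroids, there is a constant $c>0$ such that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bw(M)\le c\sqrt{r(M)}$ for all $M$ in $\mathcal N$; or
\item $\mathcal N$ has arbitrarily large members $M$ with $\bw(M)\ge c|E(M)|$.
\end{enumerate}
Moreover, \textup{(ii)} holds if and only if $\mathcal N$ contains one of the five families in Theorem~\ref{main}.
\end{corollary}

The proof also applies to cocircuits. In a general matroid, it is their rank rather than their size that can be bounded.

\begin{corollary}\label{cocircuit}
For each $t\ge4$, there is an integer $k$ such that every matroid of positive rank in which all cocircuits have rank at least $k$ has one of the five minors in Theorem~\ref{main}.
\end{corollary}

The closest earlier results concern density and small circuits. Geelen and Whittle \cite{GW} proved that a simple matroid with no long line and no $M(K_t)$ as a minor has size linear in its rank. From this and Haussler's packing lemma, Davies, Hatzel, Knauer, McCarty, and Ueckerdt \cite{DHKMU} deduced that the cosimple matroids in Corollary~\ref{field} have bounded girth. Their conjectured extension to all matroids follows from Corollary~\ref{cocircuit}. So does the conjecture of Geelen, Gerards, and Whittle \cite{GGW15} that the five minors are unavoidable in matroids of large rank and large vertical connectivity.

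These statements each supply a single separation, one side of which may be very small, so they do not bound branch-width. Over a finite field, one would expect such a bound to follow from the structure theorem announced by Geelen, Gerards, and Whittle (see \cite{GGW15}). We do not use that theorem, and we know of no published proof of Corollary~\ref{field}, even for binary matroids.

\section{Preliminaries}\label{prelim}

Our terminology is that of Oxley \cite{Oxley}. Fix $t\ge4$, and let $\cM_t$ be the class of matroids with none of the five minors in Theorem~\ref{main}. This class is closed under minors, duality, and parallel extension. All constants may depend on $t$, and logarithms are natural.

For sets $X$ and $Y$ in a matroid $M$ with ground set $E$, we write
\[
r(X\mid Y)=r(X\cup Y)-r(Y),\qquad \sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y),
\]
and $\lambda(X)=\sqcap(X,E-X)$. When $X$ and $Y$ are disjoint, $\kappa(X,Y)$ is the minimum of $\lambda(Z)$ over the sets $Z$ with $X\subseteq Z\subseteq E-Y$. We use the following form of Tutte's Linking Theorem, due to Geelen, Gerards, and Whittle \cite{GGW07} (see also \cite[Theorem 8.5.7]{Oxley}).

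\begin{theorem}\label{linking}
For disjoint sets $X$ and $Y$ in a matroid $M$, there is a subset $J$ of $E-(X\cup Y)$ that is independent in both $M/X$ and $M/Y$ and satisfies $\sqcap_{M/J}(X,Y)=\kappa_M(X,Y)$.
\end{theorem}

A set $X$ is \emph{round} if, whenever it lies in the union of two flats, it lies in one of them. Equivalently, $M|X$ has no two disjoint cocircuits. If $X$ is round, then so is $\cl(X)$, and $X-C$ is round in $M/C$ for every set $C$. Moreover, if $Z$ is a flat that does not contain $X$, then $X-Z$ spans $X$. The next result is a special case of a theorem of Geelen and Kabell \cite{GK}.

\begin{theorem}\label{round}
There is a positive integer $\rho$ such that every round matroid with no $U_{t,2t}$-, $M(K_t)$-, or $B(K_t)$-minor has rank at most $\rho$.
\end{theorem}

We fix $\rho$ for the rest of the paper.

The \emph{fundamental graph} of $M$ for a basis $B$ is the bipartite graph on $E$ in which each $f$ in $E-B$ is adjacent to the other elements of its fundamental circuit $C(f,B)$. It is also the fundamental graph of $M^*$ for $E-B$, and its components are those of $M$. The subgraph induced by a set $V$ is a fundamental graph of $M/(B-V)\del(E-B-V)$.

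An \emph{induced minor} of a graph is obtained by deleting vertices and contracting edges. Korhonen and Lokshtanov \cite{KL} proved the following.

\begin{theorem}\label{KLthm}
For each graph $\Gamma$, there is a constant $c$ with the following property. If $G$ has at least two vertices and does not have $\Gamma$ as an induced minor, then one can delete at most $c\sqrt{|E(G)|}$ vertices from $G$ so that each remaining component has at most $\frac23|V(G)|$ vertices.
\end{theorem}

A \emph{branch-decomposition} of $M$ is a tree with leaf set $E$ whose other vertices have degree three. Each edge displays a partition $(X,Y)$ of $E$, and the \emph{width} of the tree is the largest of the resulting values $\lambda(X)$. The \emph{branch-width} $\bw(M)$ is the least width of such a tree, or zero if $|E|\le1$. Some authors add one to this number. Clearly $\bw(M)=\bw(M^*)$. If $|Z|\ge2$, then every branch-decomposition displays a partition with at least a third of $Z$ on each side.

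\begin{lemma}\label{tangle}
If $\theta$ is an integer with $\bw(M)>\theta\ge3$, then there is a matroid rank function $\tau$ on $E$ such that $\tau(E)=\theta$ and, whenever $E$ is the disjoint union of $S$, $Y$, and $Y'$,
\[
\min\{\tau(S\cup Y),\tau(S\cup Y')\}\le\tau(S)+\lambda_{M/S}(Y).
\]
\end{lemma}

\begin{proof}
By \cite{GGRW,RS}, $M$ has a tangle $\cT$ of order $\theta$. In particular, $\cT$ is a collection of sets $X$ with $\lambda(X)<\theta$, it contains $X$ or $E-X$ for every such $X$, and no three of its members cover $E$. Let $\tau(A)$ be the least value of $\lambda(X)$ with $A\subseteq X\in\cT$, or $\theta$ if there is no such $X$. By \cite{GGRW}, $\tau$ is a matroid rank function, and clearly $\tau(E)=\theta$.

Suppose the inequality fails. Then $\tau(S)<\theta$, so $S$ lies in some $X$ in $\cT$ with $\lambda(X)=\tau(S)$. By submodularity,
\[
\lambda(X\cup Y)\le\lambda(X)+\lambda_{M/X}(Y-X)\le\tau(S)+\lambda_{M/S}(Y)<\tau(S\cup Y).
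\]
Thus $X\cup Y\notin\cT$, so $Y'-X\in\cT$. By symmetry, $Y-X\in\cT$. These two sets and $X$ cover $E$, a contradiction.
\end{proof}

\begin{lemma}\label{essential}
A connected matroid $M$ of corank $d\ge1$ has at most $2d$ elements $e$ for which $M/e$ is disconnected.
\end{lemma}

\begin{proof}
A fundamental graph of $M^*$ is connected, so we can add at most $d-1$ elements to a basis of $M^*$ to obtain a set $A$ such that $M^*|A$ is connected. If $e\notin A$, then $M^*\del e$ is loopless and has a connected spanning restriction, so it is connected.
\end{proof}

\section{Structural Lemmas for Matroids in $\cM_t$}

We first outline the proof of Theorem~\ref{main}. Theorem~\ref{graphs} is proved by building the branch sets of a complete minor one at a time from short paths. We need substitutes for both the paths and the branch sets. Lemmas~\ref{biclique} and \ref{cover} show that a member of $\cM_t$ is covered by linearly many flats of bounded rank. From this, Lemma~\ref{loggirth} obtains short circuits, which take the place of short paths. Lemmas~\ref{sparsebasis}--\ref{weak} then give balanced separations of order $o(|E|)$. The branch sets are replaced by the terms of a \emph{chain}. In Lemmas~\ref{shrink} and \ref{nochain}, we show that a long chain whose terms are pairwise well attached can be shrunk to a minor having no such separation. In Section~\ref{mainproof}, we construct such a chain in a member of $\cM_t$ whose branch-width is too large.

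\begin{lemma}\label{biclique}
No member $M$ of $\cM_t$ has disjoint independent sets $X$ and $Y$, each of size $\rho+1$, such that, for all $x$ in $X$ and $y$ in $Y$, some round set $T_{xy}$ satisfies $\cl(T_{xy}\cup x)=\cl(T_{xy}\cup y)$.
\end{lemma}

\begin{proof}
Assume there are such sets. If two flats $Z_1$ and $Z_2$ cover $E$, then one of them contains $T_{xy}$, and so contains both or neither of $x$ and $y$. Hence we cannot have both $x\notin Z_1$ and $y\notin Z_2$. We deduce that

\begin{sublemma}\label{twoflats}
if two flats $Z_1$ and $Z_2$ cover $E$, then $X\subseteq Z_1$ or $Y\subseteq Z_2$.
\end{sublemma}

Suppose $X\subseteq A\subseteq E-Y$. By \ref{twoflats}, $X\subseteq\cl(E-A)$ or $Y\subseteq\cl(A)$, so $\lambda(A)\ge\rho+1$. Thus $\kappa(X,Y)=\rho+1$. By Theorem~\ref{linking}, some contraction $M/C$ has both $X$ and $Y$ as bases. By \ref{twoflats} again, $M/C$ is round. This contradicts Theorem~\ref{round}.
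\end{proof}

The next lemma is the linear case of Geelen's Growth Rate Conjecture \cite{Geelen} (see also \cite{GN}) for the class $\cM_t$. The idea of counting round flats comes from Geelen and Whittle \cite{GW}, who treated matroids with no long line as a minor.

\begin{lemma}\label{cover}
There is a positive integer $\alpha$ such that the ground set of every member $M$ of $\cM_t$ of positive rank is the union of at most $\alpha\,r(M)$ flats of rank at most $\rho$.
\end{lemma}

\begin{proof}
Every element lies in a maximal round flat. Thus it suffices to show, for each $k\ge1$, that the members $M$ of $\cM_t$ have $O(r(M))$ maximal round flats of rank $k$. This is trivial for $k>\rho$. Fix $k\le\rho$, and assume it holds for all larger ranks.

Call a family of rank-$k$ round flats \emph{sparse} if, for every $j$, each rank-$j$ flat contains at most $3^{j-k}$ of its members. The maximal round flats of rank $k$ form a sparse family. This follows by induction on $j$, since a flat of rank $j>k$ either is round, and contains none of them, or is the union of two flats of rank $j-1$.

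Let $m$ be a large integer. We assume that some $M$ in $\cM_t$ has a sparse family $\cF$ with $m\,r(M)+1$ members, and derive a contradiction. Choose such an $M$ of least rank $r$. Then $r\ge1$, so $|\cF|\le2mr$. Let $\cT$ be the set of round flats of rank greater than $k$ that are spanned by unions of members of $\cF$. Each of these lies in a maximal round flat, and the latter contains at most $3^\rho$ members of $\cF$. By induction, $|\cT|\le cr$ for a constant $c$ that does not depend on $m$. Let $\gamma=1/(4\cdot3^\rho)$.

\begin{sublemma}\label{types}
Every non-loop element $e$ satisfies one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It lies in at least $\gamma m$ members of $\cT$.
\item It lies in at least $\gamma m$ members of $\cF$.
\item There are at least $\gamma m$ pairs $(T,F)$ in $\cT\times\cF$, no two agreeing in either coordinate, such that $\cl(T\cup e)=\cl(T\cup F)$.
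\end{enumerate}
\end{sublemma}

Discard the members of $\cF$ that contain $e$. Then repeat the following step for as long as possible. Choose a minimal flat $Y$ containing $e$ such that, with $r(Y)=j+1$, the family $\cG$ of remaining members contained in $Y$ has size greater than $3^{j-k}$, and discard $\cG$. At the end, the closures in $M/e$ of the remaining members are distinct and form a sparse family. By the choice of $M$, more than $m$ members have been discarded.

Consider one step. By minimality, a proper subflat of $Y$ containing $e$ contains at most $3^{j-k-1}$ members of $\cG$. As the members of $\cG$ are round, $Y$ is not the union of two such subflats. Thus $Y-e$ is round in $M/e$, so $j\le\rho$ and $|\cG|\le3^\rho$. Since $\cF$ is sparse, the members of $\cG$ span $Y$. As they avoid $e$, we have $r(Y)>k$. Hence, if $Y$ is round, then $e\in Y\in\cT$.

Suppose instead that $Y=Y'\cup T$, where $Y'$ and $T$ are flats of rank $j$ and $e\in Y'$. Then $T$ contains more than $2\cdot3^{j-k-1}$ members of $\cG$. Therefore $e\notin T$ and, as $\cF$ is sparse, $T$ is round and is spanned by members of $\cG$. Some $F$ in $\cG$ is not contained in $T$. Then $F\cup e\subseteq Y'$, so $j>k$. Hence $T\in\cT$ and $\cl(T\cup e)=Y=\cl(T\cup F)$.

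Each of the flats $Y$, $T$, and $F$ contains a remaining member before its step and none after it, so different steps give different flats. If (ii) fails, then there are at least $2\gamma m$ steps. Thus \ref{types} holds.

Let $p=1/(3\rho(k+1)(c+2))$. A \emph{sample} is the union of a random family of flats, in which each member of $\cT$ is chosen with probability $p$ and each member of $\cF$ is chosen with probability $p/m$, all independently. The union of $k+1$ samples has expected rank at most $r/3$. In the next two assertions, neither the integer obtained nor the required size of $m$ depends on $M$.

\begin{sublemma}\label{hit}
For each $\delta$ in $(0,1)$ and each positive integer $s$, there is an integer $b$ such that, if $m$ is large and $J$ is a $b$-element independent set, then a sample spans at least $s$ elements of $J$ with probability at least $1-\delta$.
\end{sublemma}

By dividing $J$ into $s$ blocks and replacing $\delta$ by $\delta/s$, we may assume that $s=1$. The assertion is clear if an element of $J$ satisfies (i). If at least $b/2$ elements satisfy (ii), then at least $b\gamma m/(2k)$ members of $\cF$ meet $J$. The probability that none is chosen is at most $\exp(-pb\gamma/(2k))$, which is less than $\delta$ for large $b$. Thus we may assume that the set $J'$ of elements of $J$ satisfying (iii) has size at least $b/2$.

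Make the choices from $\cT$ first, and let $Z$ be the flat spanned by the chosen members. Join $e$ in $J'$ to $F$ in $\cF$ if $(T,F)$ is one of the pairs for $e$ and $T$ was chosen. For large $m$, with probability at least $1-\delta/2$, each element of $J'$ has at least $p\gamma m/2$ neighbors. Assume this occurs. We may also assume that $Z\cap J'=\emptyset$. Let $K=p^{-1}\log(2/\delta)$. If at least $Km$ members of $\cF$ have a neighbor, then, with probability at least $1-\delta/2$, one of them is chosen, and the sample spans its neighbors.

Suppose that fewer than $Km$ members have a neighbor. We may take $b$ so large that $bp\gamma/4\ge(\rho+1)K$. Then there are at least $(\rho+1)Km$ edges, so at least $Km/b$ members of $\cF$ have degree greater than $\rho$. For large $m$, some $3^{2\rho+2}$ of these have a common set $X$ of $\rho+1$ neighbors. No such member $F$ lies in $Z$, since $Z$ avoids $X$. Hence $F-Z$ spans $F$. As $\cF$ is sparse, the union of these sets $F-Z$ has rank at least $2\rho+2$, so it contains an independent set $Y$ of size $\rho+1$ that avoids $X$. For $x$ in $X$ and $y$ in $Y$, there is a round flat $T\subseteq Z$ with $y\in\cl(T\cup x)-T$. Then $\cl(T\cup x)=\cl(T\cup y)$, contradicting Lemma~\ref{biclique}. Thus \ref{hit} holds.

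\begin{sublemma}\label{span}
For each $\delta$ in $(0,1)$ and each $j$ in $\{0,\dots,k\}$, there is an integer $s$ such that the following holds for large $m$. Let $Z$ be a flat and let $\cG$ be a set of $s$ members $F$ of $\cF$ with $r(F\mid Z)\le j$. Then, with probability at least $1-\delta$, the union of $Z$ and $j$ independent samples spans a member of $\cG$.
\end{sublemma}

This is trivial for $j=0$. Suppose $j>0$. Let $s'$ be the integer for $\delta/2$ and $j-1$, let $b$ be given by \ref{hit} for $\delta/2$ and $s'$, and let $s=b+3^b$. We may assume that no $F$ in $\cG$ lies in $Z$, so $F-Z$ spans $F$. As $\cF$ is sparse, we can greedily choose $b$ distinct members $F$ of $\cG$, and an element of $F-Z$ for each, so that these $b$ elements are independent. With probability at least $1-\delta/2$, the first sample $S$ spans $s'$ of these elements. The corresponding members satisfy $r(F\mid Z\cup S)\le j-1$. Now \ref{span} follows by induction.

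Let $e$ be a non-loop element. For large $m$, the union of $k+1$ independent samples spans $e$ with probability at least $1/2$. In case (i), this is clear. In case (ii), apply \ref{span} with $j=k$ to members of $\cF$ containing $e$. In case (iii), with probability tending to one, the first sample contains $T$ for at least $p\gamma m/2$ of the pairs $(T,F)$. We then apply \ref{span} to the corresponding flats $F$, taking $Z$ to be the closure of the first sample.

Applying this to each element of a basis, we see that the union of $k+1$ samples has expected rank at least $r/2$, a contradiction.
\end{proof}

We fix $\alpha$ from now on. The next proof is a sampling version of the argument in \cite{DHKMU}. The logarithm will be removed in Lemma~\ref{girth}.

\begin{lemma}\label{loggirth}
There is a constant $c_1\ge2$ such that every $n$-element member $M$ of $\cM_t$ of corank $\nu\ge1$ has a circuit of size at most $c_1(n/\nu)\log(2n)$.
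\end{lemma}

\begin{proof}
We may assume that $r(M)>0$ and $\nu>\alpha\rho$. Let $m=\lfloor(\nu-1)/(\alpha\rho)\rfloor$, so $m\ge\nu/(2\alpha\rho)$. Take a basis $B$, and let $\mathcal C$ be the set of circuits with at most $\rho+1$ elements outside $B$. For each $(\rho+1)$-element subset $X$ of $E-B$, the dual of $M|(B\cup X)$ has rank $\rho+1$, and so has at most $n^\rho$ hyperplanes. Thus $|\mathcal C|\le n^{2\rho+1}$.

It suffices to show that some member of $\mathcal C$ has at most $(2\rho+1)(n/m)\log(2n)$ elements in $B$. Suppose not. Then $m$ independent random elements of $B$ miss a given member with probability at most $(2n)^{-2\rho-1}$. Hence some subset $I$ of $B$ with $1\le|I|\le m$ meets every member of $\mathcal C$. By Lemma~\ref{cover}, $M/(B-I)$ is covered by at most $\alpha m$ flats of rank at most $\rho$. As $\nu>\alpha\rho m$, one of these contains a set $X$ of $\rho+1$ elements of $E-B$. Then $X\cup(B-I)$ contains a member of $\mathcal C$ that avoids $I$, a contradiction.
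\end{proof}

\begin{lemma}\label{sparsebasis}
For each $\varepsilon>0$, every sufficiently large member $M$ of $\cM_t$ has a fundamental graph with at most $\varepsilon|E(M)|^2$ edges.
\end{lemma}

\begin{proof}
Assume there is a sequence of counterexamples whose sizes tend to infinity. Their ranks $r$ and coranks $\nu$ also tend to infinity. In each, choose a basis $B$ and then an element $f$ of $E-B$ uniformly at random. The variable $(|C(f,B)|-1)/r$ lies in $[0,1]$ and has mean at least $\varepsilon$. By passing to a subsequence, we may assume that it converges in distribution to a variable $\xi$.

Let $\delta_0=\varepsilon$. For $j=0,1,\dots,\rho$, choose $\varepsilon_j>0$ with $\Pr(0<\xi\le2\varepsilon_j)<\delta_j/8$, and let
\[
\delta_{j+1}=\frac{\delta_j^2\varepsilon_j}{32\alpha\rho}.
\]
Given $\xi$, let $D_k$ be binomial with parameters $k$ and $\xi$. By the law of large numbers, we can fix $k$ so that $\varepsilon_jk\ge2\rho$ and $\Pr(0<D_k<\varepsilon_jk)<\delta_j/4$ for all $j\le\rho$.

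For a matroid $M$ in the sequence, let $\Omega$ be the set of triples $(I,K,f)$ such that $(I,K)$ is a partition of a basis, $|K|=k$, and $f\notin I\cup K$. The \emph{degree} of such a triple is $|C(f,I\cup K)\cap K|$. Along the sequence, the degree of a uniformly random triple converges in distribution to $D_k$. Thus we may fix $M$ so that, for each $j\le\rho$, fewer than $\delta_j|\Omega|/4$ triples have degree strictly between $0$ and $\varepsilon_jk$, and the number $m_j=\delta_j\nu/(4\alpha k)$ is at least $2\rho+2$.

For each independent set $I$ of size $r-k$, use Lemma~\ref{cover} to fix a partition of the non-loops of $M/I$ into at most $\alpha k$ parts of rank at most $\rho$. A triple $(I,K,f)$ has positive degree exactly when $f$ is a non-loop of $M/I$. In that case, let $P$ be the part containing $f$. Let $\Omega_j$ consist of the triples of positive degree with $|K\cap P|\ge j$. As $K$ is independent in $M/I$, the set $\Omega_{\rho+1}$ is empty. We obtain a contradiction by showing that

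\begin{sublemma}\label{omega}
$|\Omega_j|\ge\delta_j|\Omega|$ for all $j\le\rho+1$.
\end{sublemma}

For $j=0$, this holds because a random element of $B$ lies in $C(f,B)$ with probability at least $\varepsilon$. Assume it holds for some $j\le\rho$. For fixed $I$ and $K$, at most $\alpha km_j=\delta_j\nu/4$ elements $f$ lie in parts of size less than $m_j$. Hence at least $\delta_j|\Omega|/2$ triples in $\Omega_j$ have degree at least $\varepsilon_jk$ and have $|P|\ge m_j$.

For such a triple, there are at least $\varepsilon_jk/2$ elements $e$ in $(C(f,I\cup K)\cap K)-P$, and at least $m_j/2$ elements $f'$ in $P-(K\cup f)$. Each choice gives a triple $(I,(K-e)\cup f,f')$ in $\Omega_{j+1}$. A given triple arises in at most $\rho\nu$ ways, since it determines $P$, and then there are at most $\rho$ possibilities for $f$ and at most $\nu$ for $e$. Therefore
\[
|\Omega_{j+1}|\ge\frac{\delta_j|\Omega|}{2}\cdot\frac{\varepsilon_jk}{2}\cdot\frac{m_j}{2}\cdot\frac1{\rho\nu}=\delta_{j+1}|\Omega|.
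\]
Thus \ref{omega} holds, and the lemma follows.
\end{proof}

\begin{lemma}\label{induced}
There is a graph $\Gamma$ that is not an induced minor of any fundamental graph of a member of $\cM_t$.
\end{lemma}

\begin{proof}
Let $G_0$ be a simple cubic graph with a $K_{\rho+1}$-minor, and let $s=|V(G_0)|$. Take $2s$ disjoint subdivisions of $K_{1,3}$ with long legs. For every two legs from different subdivisions, add an edge between them, so that the added edges form a matching that avoids the centers. Call the result $\Gamma_0$. It has maximum degree three, and any $s$ of the centers are the branch vertices of a subdivision of $G_0$ in $\Gamma_0$. Form $\Gamma$ by subdividing each edge of $\Gamma_0$ four times.

Suppose that the fundamental graph $G$ of a member $M$ of $\cM_t$, for a basis $B$, has $\Gamma$ as an induced minor, with branch sets $V_x$. For each edge $xy$ of $\Gamma_0$, take a shortest path, within the four intervening branch sets, from a neighbor of $V_x$ to a neighbor of $V_y$. This path is induced and has at least four vertices, and only its ends have neighbors in $V_x\cup V_y$.

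For each vertex $x$ of $\Gamma_0$, add to $V_x$ the first two vertices of each path leaving it. In the resulting connected induced subgraph, the second vertices have degree one. There are at most three of them, and they lie in an induced path or are the leaves of an induced subdivision of $K_{1,3}$. To see this for three vertices, take a shortest path $P$ between two of them, and a shortest path from the third to a vertex $z$ having a neighbor on $P$. Then delete the vertices of $P$ strictly between the first and last neighbors of $z$. The result is a tree because $G$ has no triangles.

It follows that some induced subgraph of $G$ is a subdivision of $\Gamma_0$ in which every edge is subdivided. By duality, we may assume that at least $s$ of the centers are in $B$. Thus $G$ has an induced subdivision of $G_0$ with all of its branch vertices in $B$.

In the corresponding minor of $M$, each element outside $B$ forms a triangle with two elements of $B$. Regarding it as an edge between these two elements, we obtain a subdivision of $G_0$. Contracting such an edge in the matroid, and then deleting one of its ends and all edges with the same two ends, gives a matroid of the same kind for the contracted graph. Hence $M$ has a minor $N$ with a basis of size $\rho+1$ in which every two elements lie in a triangle.

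By Theorem~\ref{round}, $E(N)$ is the union of two hyperplanes $Z_1$ and $Z_2$. Take basis elements $u\notin Z_1$ and $v\notin Z_2$. Then $u\in Z_2$ and $v\in Z_1$, so the third element of a triangle containing $u$ and $v$ is in neither hyperplane, a contradiction.
\end{proof}

\begin{lemma}\label{weak}
For each $\varepsilon>0$ and all sufficiently large $n$, every $n$-element member of $\cM_t$ has a partition $(Y,Y')$ with $|Y|,|Y'|\ge n/4$ and $\lambda(Y)\le\varepsilon n$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1/2$. By Lemmas~\ref{sparsebasis} and \ref{induced} and Theorem~\ref{KLthm}, some fundamental graph $G$ has a set $S$ of at most $\varepsilon n$ vertices such that each component of $G-S$ has at most $2n/3$ vertices. Some union $Y$ of these components has $n/4\le|Y|\le2n/3$. It is a separator of a minor with ground set $E-S$, so $\lambda(Y)\le|S|$.
\end{proof}

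Let $H_1,\dots,H_q$ be disjoint sets in a matroid $M$, and let $S_v=H_1\cup\dots\cup H_v$, with $S_0=\emptyset$. The \emph{factors} of this sequence are the matroids $M_v=(M|S_v)/S_{v-1}$. The sequence is a \emph{chain} if all its factors are non-empty and connected. For $X\subseteq S_{v-1}$, let $M_v^X=(M/(S_{v-1}-X))|H_v$, and define
\[
\pi_v(X)=r(M_v^X)-r(M_v)=r(H_v\mid S_{v-1}-X)-r(H_v\mid S_{v-1}).
\]
This number measures how well $H_v$ is attached to $X$. It is non-decreasing in $X$ and lies between $0$ and $r^*(M_v)$. Expanding the ranks shows that
\begin{equation}\label{pi}
\pi_v(X)=\sqcap_{M/(S_{v-1}-X)}(X,H_v)=r^*_{M|S_v}(X)-r^*_{M|S_{v-1}}(X).
\end{equation}

A \emph{move in $H_u$} either deletes from $M$ an element of $H_u$ that is not a coloop of $M_u$, or contracts an element of $H_u$ that is not a loop of $M_u$. After a move, we remove that element from all the sets under discussion and keep their names. We shall use the following facts.
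\begin{enumerate}[label=(M\arabic*)]
\item A move in $H_u$ performs the same operation on $M_u$ and does not change the other factors.
\item If $v\ne u$, a move in $H_u$ does not decrease $\pi_v(X)$ unless it contracts an element of $X$.
\item A move in $H_u$ does not change $\pi_u(X)$ unless it deletes a coloop of $M_u^X$, in which case $\pi_u(X)$ drops by one.
\item The set $D$ of coloops of $M_u^X$ has rank at most $\pi_u(X)$ in $M_u^*$.
\end{enumerate}
Indeed, a move in $H_u$ changes neither $M|S_{u-1}$ nor $M/S_u$. This gives (M1), and gives (M2) for $v<u$. For $v>u$, the only move that can decrease $r(H_v\mid S_{v-1}-X)$ is the contraction of an element of $X$. Fact (M3) holds because a non-loop of $M_u$ is a non-loop of $M_u^X$. Finally, (M4) follows from the inequality $r(M_u\del D)\le r(M_u^X\del D)=r(M_u)+\pi_u(X)-|D|$.

Let $a=3(\rho+1)$. A subset $X$ of $H_u$ is \emph{thin} if $r(M_u\del X)\ge r(M_u)-a$.

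\begin{lemma}\label{shrink}
For each positive integer $\ell$, there is a positive integer $g(\ell)$ with the following property. In a chain, let $X$ be a thin subset of $H_u$, and let $\mathcal Y$ be a set of at most three subsets $Y$ of $S_{u-1}$, each with $\pi_u(Y)\ge\ell$. Then some sequence of moves in $H_u$ produces a chain in which
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|H_u|\le g(\ell)$;
\item $\pi_u(Y)\ge\ell$ for all $Y$ in $\mathcal Y$; and
\item $H_u$ has a thin subset $X'$ such that, for all $v>u$, the value of $\pi_v(X')$ is at least the original value of $\pi_v(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $H_u-X$ is a flat of $M_u$, since replacing it by its closure changes no $\pi_v(X)$. Let $B$ be a basis of $M_u$ containing a basis of this flat, and let $G$ be its fundamental graph. Then $|B\cap X|\le a$, and $X$ consists of $B\cap X$ and its neighbors in $G$. For each $Y$ in $\mathcal Y$, choose an $\ell$-element subset $F_Y$ of $H_u-B$ such that $B\cup F_Y$ is independent in $M_u^Y$.

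Fix a vertex $z$ of the connected graph $G$. Take a shortest path from $z$ to each element of $B\cap X$ and to each element of each $F_Y$. Let $V$ consist of $z$ and the vertices of these paths. Delete $H_u-B-V$, and then contract $B-V$. These operations are moves, none of them contracts an element of $X$, and (ii) still holds. The new factor has fundamental graph $G[V]$, so it is connected, and the set $X'=X\cap V$ is thin. In a bipartite graph, a vertex has at most two neighbors on a shortest path. Hence $|X'|\le x$, where $x=a+2a(a+3\ell)$.

Now, for as long as possible, make moves on elements of $H_u-X'$ that keep $M_u$ non-empty and connected, keep $X'$ thin, and preserve (ii). By (M2), the resulting chain satisfies (iii).

Suppose that $|H_u|\ge2$ at the end, and take $e$ in $H_u-X'$. Contracting $e$ is a move that keeps $X'$ thin and preserves (ii), so $M_u/e$ is disconnected. Thus $M_u\del e$ is connected \cite[Theorem 4.3.1]{Oxley}. Since $e$ could not be deleted, either $e$ is a coloop of $M_u\del X'$, or $e$ is a coloop of $M_u^Y$ for some $Y$ in $\mathcal Y$ with $\pi_u(Y)=\ell$. In the first case, $X'$ spans $e$ in $M_u^*$. Therefore, by (M4), $r^*(M_u)\le x+3\ell$. Lemma~\ref{essential} now gives $|H_u|\le x+2(x+3\ell)$, and we take this number to be $g(\ell)$.
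\end{proof}

\begin{lemma}\label{nochain}
There are positive integers $q$ and $L$ such that no member of $\cM_t$ has a chain $H_1,\dots,H_q$ with $\pi_v(H_u)\ge L$ for all $u<v$.
\end{lemma}

\begin{proof}
For some $\beta$ in $(0,1)$, there are arbitrarily large cubic graphs in which every set $U$ of at most half of the vertices has at least $\beta|U|$ neighbors outside $U$ (see \cite{HLW}). Let $g_1=g(1)$. Take such a graph $G$ on $\{1,\dots,q\}$, where $q$ is so large that Lemma~\ref{weak} holds with $\varepsilon=\beta/(9g_1^2)$ for all $n\ge q$. Define
\[
\ell_v=1+\rho\Bigl(1+\alpha\sum_{w<v}g(\ell_w)\Bigr),
\]
and let $L=\ell_q$. Assume that some $M$ in $\cM_t$ has a chain as in the statement. We first show that

\begin{sublemma}\label{allthin}
after a sequence of moves, we have a chain in which each $H_u$ has a thin subset $X_u$ with $\pi_v(X_u)\ge1$ for all neighbors $v>u$ of $u$ in $G$.
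\end{sublemma}

We treat $u=q,q-1,\dots,1$ in turn. Each treated index $w$ will have the required set $X_w$ and satisfy $|H_w|\le g(\ell_w)$. Each untreated index $w$ will satisfy $\pi_v(H_w)\ge\ell_v$ for all neighbors $v>w$.

To treat $u$, take a basis $B$ of $M_u$, and let $A=H_u-B$. For a neighbor $v>u$, consider the matroids
\[
N=(M|(S_{v-1}-A))^*\quad\text{and}\quad N'=(M|(S_v-A))^*.
\]
By applying \eqref{pi} in $M\del A$, we see that, for all $D\subseteq B$,
\[
r_{N'}(D)-r_N(D)=\pi_v(A\cup D).
\]
In particular, $r_{N'}(B)\ge\ell_v$. The elements of $B$ are coloops of $M|(S_u-A)$, so
\[
r_N(B)\le|S_{v-1}-S_u|\le\sum_{w<v}g(\ell_w).
\]
By Lemma~\ref{cover} applied to $N|B$, the set $B$ is a union of fewer than $\ell_v/\rho$ sets of rank at most $\rho$ in $N$. One of these has rank greater than $\rho$ in $N'$. It therefore has a $(\rho+1)$-element subset $B_v$ that is independent in $N'$. Then $\pi_v(A\cup B_v)\ge1$.

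Let $X$ be the union of $A$ and the at most three sets $B_v$. Then $X$ is thin. Apply Lemma~\ref{shrink} to $X$, taking $\ell=\ell_u$ and letting $\mathcal Y$ consist of the sets $H_w$ for the neighbors $w<u$ of $u$. This supplies $X_u$. By (M1) and (M2), all the other conditions are preserved. Thus \ref{allthin} holds.

Now apply Lemma~\ref{shrink} once more for each $u$. This time, take $X=X_u$ and $\ell=1$, let $\mathcal Y$ consist of the sets $X_w$ for the neighbors $w<u$, and then replace $X_u$ by $X'$. After deleting all elements outside the chain, we have a member of $\cM_t$ with ground set $S_q$ in which $1\le|H_u|\le g_1$ for all $u$, and $\pi_v(H_u)\ge1$ for every edge $uv$ of $G$ with $u<v$.

By Lemma~\ref{weak}, this matroid has a partition $(Y,Y')$ with $|Y|,|Y'|\ge q/4$ and $\lambda(Y)<\beta q/(8g_1)$. We have $\lambda(Y)=d_1+\dots+d_q$, where
\[
d_v=r(Y\cap H_v\mid Y\cap S_{v-1})+r(Y'\cap H_v\mid Y'\cap S_{v-1})-r(H_v\mid S_{v-1}).
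\]
By submodularity, $d_v\ge\lambda_{M_v}(Y\cap H_v)\ge0$. As $M_v$ is connected, $d_v\ge1$ when $H_v$ meets both $Y$ and $Y'$. Moreover, if $u<v$ and $H_u$ and $H_v$ lie on opposite sides of the partition, then $d_v\ge\pi_v(H_u)$.

Let $R=\{v:d_v>0\}$. Then $|R|<\beta q/(8g_1)$. The other vertices of $G$ fall into two sets, $U$ and $U'$, according as $H_v\subseteq Y$ or $H_v\subseteq Y'$, and no edge joins $U$ to $U'$. Each of these sets has size at least $q/(4g_1)-|R|\ge q/(8g_1)$. The smaller one therefore has at least $\beta q/(8g_1)$ neighbors in $R$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

We now convert bounds on the size of a smallest circuit into bounds on branch-width. The next lemma will be applied twice, first to remove the logarithm from Lemma~\ref{loggirth}, and then to prove Theorem~\ref{main}.

\begin{lemma}\label{convert}
There is a constant $c_2$ with the following property. Let $M$ be a member of $\cM_t$ of rank $r\ge1$, and let $h\ge1$. Suppose that every minor of $M$ having at most $r$ elements and corank $\nu\ge1$ has a circuit of size at most $hr/\nu$. Then $\bw(M)\le c_2\sqrt{hr}$.
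\end{lemma}

\begin{proof}
Take $q$ and $L$ from Lemma~\ref{nochain}, and let
\[
b=\bigl\lceil8qL\sqrt{hr}\,\bigr\rceil,\qquad b_v=15^{q-v}b,\qquad\eta=15^{-q},\qquad\theta=3\cdot15^{2q}b.
\]
It suffices to show that $\bw(M)\le\theta$. Assume not, and take $\tau$ from Lemma~\ref{tangle}. We shall construct a chain that contradicts Lemma~\ref{nochain}. The hypothesis on circuits is used only in the following assertion.

\begin{sublemma}\label{ear}
Let $A$ and $A'$ be disjoint sets in a minor $N$ of $M$ such that $\kappa_N(A,A')\ge b/4$ and $\sqcap_N(A,A')<L$. Then $N/(A\cup A')$ has a circuit $P$ with $|P|\le b/(8qL)$ that is independent in both $N/A$ and $N/A'$.
\end{sublemma}

Take $J$ from Theorem~\ref{linking}. Then $|J|\le r$, and $(N/(A\cup A'))|J$ has corank $\kappa_N(A,A')-\sqcap_N(A,A')$, which is at least $b/8$. Hence this minor has a circuit of size at most $8hr/b\le b/(8qL)$. Thus \ref{ear} holds.

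For disjoint subsets $S$ and $A$ of $E$, define
\[
\mu_S(A)=\min\{\lambda_{M/S}(Y)+\eta\,\tau(Y):A\subseteq Y\subseteq E-S\}.
\]
Roughly, this is the cost of separating $A$ from the highly connected part of $M/S$. The function $\mu_S$ is non-decreasing and subadditive, and $\mu_S(A)\le2|A|$. Enlarging $S$, while keeping it disjoint from $A$, does not increase $\mu_S(A)$.

\begin{sublemma}\label{uncross}
If $S$, $A$, and $A'$ are disjoint, then
\[
\mu_{S\cup A'}(A)+\mu_{S\cup A}(A')\ge\mu_S(A\cup A')-\sqcap_{M/S}(A,A').
\]
\end{sublemma}

Let $X$ and $X'$ attain the two minima on the left. Write $N=M/S$, $E'=E-S$, and $W=X\cap X'$. Note that $W$ avoids $A\cup A'$. By submodularity,
\begin{align*}
r_N(X\cup A')+r_N(X'\cup A)&\ge r_N(X\cup X')+r_N(W\cup A\cup A'),\\
r_N(E'-X)+r_N(E'-X')&\ge r_N(E'-(X\cup X'))+r_N(E'-W),\\
r_N(W\cup A\cup A')+r_N(E'-W)&\ge r(N)+r_N(A\cup A').
\end{align*}
Now $\lambda_{N/A'}(X)=r_N(X\cup A')+r_N(E'-X)-r_N(A')-r(N)$, and similarly for $\lambda_{N/A}(X')$. Adding the three inequalities gives
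\[
\lambda_{N/A'}(X)+\lambda_{N/A}(X')\ge\lambda_N(X\cup X')-\sqcap_N(A,A').
\]
As $\tau(X)+\tau(X')\ge\tau(X\cup X')$, we see that \ref{uncross} holds.

Call a set $S$ \emph{small} if $\tau(S)\le15^qb/2$.

\begin{sublemma}\label{small}
Let $S$ be small, and let $A$ and $A'$ be disjoint subsets of $E-S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\mu_S(A)\ge b$ and $\mu_S(A')\ge b$, then $\kappa_{M/S}(A,A')\ge b/4$.
\item If $\mu_S(A)<15^qb$, then $\tau(S\cup A)\le\tau(S)+\mu_S(A)$.
\end{enumerate}
\end{sublemma}

For (i), take a partition $(Y,Y')$ of $E-S$ that attains $\kappa=\kappa_{M/S}(A,A')$. By Lemma~\ref{tangle} and symmetry, we may assume that $\tau(Y)\le\tau(S)+\kappa$. Then $b\le\kappa+\eta\,\tau(Y)\le2\kappa+b/2$, as required. For (ii), let $Y$ attain $\mu_S(A)$. Then $\tau(Y)<\theta/3$, so $\tau(E-Y)>2\theta/3>\tau(S)+\lambda_{M/S}(Y)$. By Lemma~\ref{tangle}, $\tau(S\cup Y)\le\tau(S)+\lambda_{M/S}(Y)$. Thus \ref{small} holds.

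We now construct a chain $H_1,\dots,H_q$ such that, for each $v$ and all $u<v$,
\begin{equation}\label{invariant}
b_v\le\mu_{S_{v-1}}(H_v)\le7b_v,\qquad r^*(M_v)\le7b_v,\qquad\pi_v(H_u)\ge L.
\end{equation}
Assume that $H_1,\dots,H_{v-1}$ have been chosen, and let $S=S_{v-1}$. Repeated use of \ref{small}(ii) gives $\tau(S)\le7\sum_{w<v}b_w\le15^qb/2$. Hence $S$ and all its subsets are small. First we show that the earlier terms of the chain have not been cut off by the later ones.

\begin{sublemma}\label{alive}
$\mu_{S-H_u}(H_u)\ge b$ for all $u<v$.
\end{sublemma}

For $u<w<v$, apply \ref{uncross} to the sets $S_{w-1}-H_u$, $H_u$, and $H_w$. By \eqref{pi},
\[
\mu_{S_w-H_u}(H_u)\ge\mu_{S_{w-1}-H_u}(H_u)-\mu_{S_{w-1}}(H_w)-\pi_w(H_u).
\]
As $\pi_w(H_u)\le r^*(M_w)$, each of the last two terms is at most $7b_w$. Therefore $\mu_{S-H_u}(H_u)\ge b_u-14\sum_{w=u+1}^{q}b_w=b$. Thus \ref{alive} holds.

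\begin{sublemma}\label{hub}
There is a subset $H$ of $E-S$ such that $(M/S)|H$ is connected and has corank at most $6b_v$, and $b_v\le\mu_S(H)\le6b_v$.
\end{sublemma}

Call a subset $Y$ of $E-S$ \emph{admissible} if $3b_v\le\mu_S(Y)\le6b_v$ and the corank and the number of components of $(M/S)|Y$ have sum at most $6b_v$. As $\tau$ is a matroid rank function, there is a set $Y$ of size $3b_v$ with $\tau(S\cup Y)=\tau(S)+3b_v$. By \ref{small}(ii), this set is admissible.

Choose an admissible set $Y$ for which $(M/S)|Y$ has as few components as possible. We may assume that each component $H$ has $\mu_S(H)<b_v$. Then $\mu_S(Y)<4b_v$, for otherwise we could remove a component. Let $A$ be a minimal union of components with $\mu_S(A)\ge b_v$, and let $A'=Y-A$. Then $\mu_S(A)<2b_v$, so $\mu_S(A')>b_v$. Moreover, $\sqcap_{M/S}(A,A')=0$. By \ref{small}(i), we may apply \ref{ear} in $M/S$ to obtain a set $P$.

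Some circuit of $M/S$ contains $P$ and is contained in $Y\cup P$, and this circuit meets both $A$ and $A'$. Thus adding $P$ to $Y$ decreases the number of components. It increases the corank by one, and $\mu_S(Y\cup P)\le4b_v+2|P|\le6b_v$. Hence $Y\cup P$ contradicts the choice of $Y$. We conclude that \ref{hub} holds.

Begin with $H_v=H$. Suppose that $\pi_v(H_u)<L$ for some $u<v$, and let $N=M/(S-H_u)$. By \eqref{pi}, $\sqcap_N(H_u,H_v)<L$. Since $\mu_{S-H_u}(H_v)\ge\mu_S(H)\ge b$, it follows from \ref{alive} and \ref{small}(i) that $\kappa_N(H_u,H_v)\ge b/4$. Take $P$ from \ref{ear}, and add it to $H_v$.

Before this addition, $P$ is a circuit of $M/(S\cup H_v)$ and is independent in $M/S$. Hence the factor $M_v$ stays connected, its corank increases by one, and its rank increases by $|P|-1$. For each $w<v$, the number $r(H_v\mid S-H_w)$ increases by at least $|P|-1$. For $w=u$, it increases by $|P|$, because $P$ was independent in $N/H_v$. Thus $\pi_v(H_u)$ increases and no $\pi_v(H_w)$ decreases.

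After at most $qL$ such additions, $\pi_v(H_u)\ge L$ for all $u<v$. Altogether, $\mu_S(H_v)$ has increased by at most $b/4$, and $r^*(M_v)$ by at most $qL\le b$. Hence \eqref{invariant} holds for $v$. The completed chain contradicts Lemma~\ref{nochain}.
\end{proof}

\begin{lemma}\label{girth}
There is a constant $c_3\ge1$ such that every $n$-element member $M$ of $\cM_t$ of corank $\nu\ge1$ has a circuit of size at most $c_3n/\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{loggirth}, we may apply Lemma~\ref{convert} to $M^*$ with $h=c_1\log(2\nu)$. Thus $\bw(M)\le c\nu^{2/3}$ for some constant $c$. Let $\psi(x)=x+x^{3/4}$. Choose $\nu_0\ge2$ so that, for all $x\ge\nu_0$,
\[
x/3-cx^{2/3}\ge1\quad\text{and}\quad(x-cx^{2/3})\bigl(1+(2x/3)^{-1/4}\bigr)\ge\psi(x).
\]
Let $c_3=\psi(\nu_0)$. We show, by induction on $\nu$, that if all circuits of $M$ have size at least $k$, then $c_3n\ge k\psi(\nu)$. This is clear when $\nu\le\nu_0$.

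Suppose $\nu>\nu_0$. There is a partition $(Y_1,Y_2)$ of $E$ with $\lambda(Y_1)\le c\nu^{2/3}$ such that each side contains at least a third of a fixed cobasis. The corank $\nu_i$ of $M|Y_i$ equals $r^*(Y_i)-\lambda(Y_1)$, and $\nu_1+\nu_2=\nu-\lambda(Y_1)$. Hence $1\le\nu_i\le2\nu/3$. By induction,
\[
c_3n\ge k\bigl(\psi(\nu_1)+\psi(\nu_2)\bigr)\ge k(\nu_1+\nu_2)\bigl(1+(2\nu/3)^{-1/4}\bigr)\ge k\psi(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be in $\cM_t$. If $r(M)=0$, then $\bw(M)=0$. Otherwise, by Lemma~\ref{girth}, we may apply Lemma~\ref{convert} with $h=c_3$. This gives $\bw(M)\le c_2\sqrt{c_3\,r(M)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
Outcomes (i) and (ii) exclude each other, and each of the five families is totally ordered by the minor relation. If $\mathcal N$ contains none of these families, then $\mathcal N\subseteq\cM_t$ for some $t$, so (i) holds. It remains to show that each family forces (ii). Clearly $\bw(U_{t,2t})\ge2t/3$. By duality, we need only find arbitrarily large simple graphs $G$ for which both $M(G)$ and $B(G)$ have branch-width linear in $|E(G)|$.

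For a suitable fixed $d$, there are arbitrarily large simple $d$-regular graphs $G$ whose second eigenvalue is at most $d/100$. If $G$ has $s$ vertices, then each vertex set $U$ spans at most $\frac d2(|U|^2/s+|U|/100)$ edges (see \cite{HLW}). Suppose that $X$ has rank at most $0.55s$ in $M(G)$, and let $U_1,U_2,\dots$ be the vertex sets of the components of $(V(G),X)$. Then $\sum|U_i|^2\le(0.55s)^2+2s$, so
\[
|X|\le(0.3125+2/s)|E(G)|<|E(G)|/3
\]
for large $s$. Thus every set containing at least a third of the edges has rank greater than $0.55s$ in $M(G)$, and hence also in $B(G)$. Both matroids have rank at most $s$, so both have branch-width at least $s/10=|E(G)|/(5d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cocircuit}]
Let $M$ be a member of $\cM_t$ of rank $r\ge1$. By Lemma~\ref{cover}, it is covered by at most $\alpha r$ flats of rank at most $\rho$. After adding parallel elements, which does not affect the ranks of cocircuits, we may choose pairwise disjoint bases of these flats. Their union $X$ spans $M$, and $|X|\le\alpha\rho r$. By Lemma~\ref{girth} applied to $(M|X)^*$, some hyperplane of $M|X$ omits at most $c_3\alpha\rho$ elements of $X$. Its closure is a hyperplane of $M$ that contains all but at most $c_3\alpha\rho$ of the flats. The complementary cocircuit has rank at most $c_3\alpha\rho^2$.
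\end{proof}

\end{document}
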